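# Determination of the metric of a black hole in a dark matter halo without an equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

A black hole in a dark matter halo is usually modeled by prescribing the density and then choosing the radial pressure. For one such choice and three Milky Way profiles, the metric functions were recently shown to obey $A(r)B(r)=1+\mathcal O(10^{-6})$ on a finite interval. We treat arbitrary profiles on the whole exterior, assuming only that the radial and tangential pressures are nonnegative. We prove the optimal relation $AB\le(rA)'\le(1+A)\sqrt{AB}-A$. For a given density we find the exact range of $AB$, whose endpoints are the solutions with zero radial and zero tangential pressure. Under the dominant energy condition, the width of the range is asymptotic to an explicit constant times $\epsilon^2\ln(1/\epsilon)$, where $\epsilon=8\pi G\rho_0r_0^2/c^2$, while $1-AB$ is of order $\epsilon$. For the same three Milky Way profiles, the density therefore fixes $AB$ to within $4\times10^{-11}$ at every radius. We also extend the estimate to prescribed rotation curves, to halos with tension and, in time average, to evolving halos.

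## 1 Introduction

Galactic dark matter is known through its gravity, and observations and simulations describe it by density profiles [1,2]. Since large galaxies also host a supermassive black hole, one would like to pass from such a profile to a relativistic metric with components $g_{tt}=-A(r)$ and $g_{rr}=B(r)$. The density fixes $B$. The function $A$ also depends on the radial pressure $P_r$, which is not measured.

Existing models supply this information by a choice of closure. The ansatz $AB=1$ [3] amounts to $P_r=-\rho$ [4,5]. The Einstein cluster has $P_r=0$ [6,7], and its leading effect on the black hole is a redshift set by the central potential of the halo [8]. Other pressure laws are studied in [9–12]. In particular, Chen, Hassanabadi and Zare [12] find that $P_r=\lambda\rho$ multiplies the leading redshift by $1+\lambda$. A similar ambiguity appears when the rotation curve is prescribed instead of the density [13,14].

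Castillo Alarcón, Bixano, Sarmiento-Alvarado, Salas-Pérez and Matos [15] adopt the closure $P_r=-Gm_h^2/(2\pi r^4)$, where $m_h$ is the enclosed halo mass. For three profiles they obtain $AB=1+\mathcal O(10^{-6})$ on a finite interval. This estimate concerns a single closure, and its error term is as large as the whole potential of the halo.

The known bounds that need no closure are much coarser for this purpose. The null energy condition gives $AB\le1$ [16]. Inequalities on the stresses bound the compactness [17,18] and photon-sphere observables [19]. For finite shells with $P_r\ge0$ and $P_r+2P_T\le\rho$, the temperature bound of Andréasson and Riojas [20] says that $\sqrt{AB}$ at the horizon is at least the ratio of the black hole mass to the total mass. That bound is sharp for ultracompact shells, but the ratio is about $10^{-5}$ for a galaxy.

In this article we show that the closure is almost irrelevant if the halo has no tension, that is, if $P_r\ge0$ and $P_T\ge0$. This includes collisionless particles with any velocity distribution, fluids with nonnegative pressure, and their mixtures. If one assumes that the pressure is everywhere of order $\rho$ times a squared virial velocity, the usual post-Newtonian counting already makes its effect small. We assume no upper bound on pressures or velocities. The smallness follows from the signs alone, and we determine exactly how much freedom remains.

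The comparison of $\sqrt A$ with a reference solution goes back to Buchdahl [21]; see [22,23] for later bounds on perfect fluids. Monotone quantities for anisotropic matter are used in [17,18,20]. To our knowledge, the relation (11), the exact range (15) and the asymptotic law (19) are new.

Section 2 reduces the field equations to one linear equation. Section 3 derives the bounds and proves their optimality. Section 4 applies them to the Milky Way, and Section 5 gives the conclusions.

## 2 The geometry of the system

We set $G=c=1$ and take

$$ds^2=-A(r)\,dt^2+B(r)\,dr^2+r^2d\Omega^2,\qquad T^\mu{}_\nu=\mathrm{diag}(-\rho,P_r,P_T,P_T).\tag{1}$$

The black hole has mass $M$, and the stress tensor vanishes for $2M<r<a$. The inner radius $a$ is arbitrary; Ref. [15] uses $a=6M$. Time is normalized by $A(\infty)=1$.

### 2.1 Determination of $B(r)$

The $tt$ equation gives

$$B=\Big(1-\frac{2m}{r}\Big)^{-1},\qquad m=M+m_h,\qquad m_h(r)=4\pi\int_a^r s^2\rho\,ds.\tag{2}$$

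We assume that $\rho\ge0$ is locally bounded, that $2m<r$ for $r\ge a$, and that the potential depth of the halo,

$$\Phi=\int_a^\infty\frac{m'}{s}\,ds,$$

is finite. The total mass may be infinite.

The function $q=m_h/r$ is at most $\int_a^r m'\,ds/s$. Hence

$$q\le\Phi,\qquad \int_a^\infty q\,\frac{m'}{s}\,ds\le\frac{\Phi^2}{2}.\tag{3}$$

By dominated convergence $q\to0$ at infinity. Thus $B$ is bounded on $[a,\infty)$, exceeds 1 and tends to 1.

### 2.2 Determination of $A(r)$

Define

$$N=\sqrt{AB},\qquad u=4\pi r^2P_r,\qquad w=8\pi r^2P_T,\qquad V=\frac{rA'}{2A}.\tag{4}$$

Here $V=v_c^2$ is the squared speed of circular geodesics. The $rr$ equation takes either of the forms (5a) and (5b), and the conservation law is (5c):

$$\frac{N'}{N}=\frac{B\,(m'+u)}{r},\tag{5a}$$

$$V=B\Big(\frac mr+u\Big),\quad\text{or equivalently}\quad (rA)'=N^2(1+2u),\tag{5b}$$

$$w=ru'+(m'+u)V.\tag{5c}$$

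By a *closure* we mean a locally Lipschitz function $u$ on $[a,\infty)$ with $u(a)=0$ for which $\int^\infty Bu\,ds/s$ converges. Each closure defines a solution of all the Einstein equations, with $A$ given by (5a) and $P_T$ by (5c). Differential equations are understood almost everywhere. Since $A$, $B$ and $V$ are continuous, the Darmois–Israel conditions hold and there are no thin shells. A closure is *tension-free* if $u\ge0$ and $w\ge0$.

The terms quadratic in $u$ cancel when (5a)–(5c) are combined:

$$(Nu)'+\frac mr\,N'=\frac{Nw}{r}.\tag{6}$$

Our reference solution is the Einstein cluster with the same density, for which $u=0$ and

$$N_0(r)=\exp\Big(-\int_r^\infty\frac{m'\,ds}{s-2m}\Big),\qquad A_0=\frac{N_0^2}{B},\qquad w_0=\frac{Bmm'}{r}.\tag{7}$$

All dependence on the closure is contained in

$$h(r)=\frac{N}{N_0}=\sqrt{\frac{A}{A_0}}=\exp\Big(-\int_r^\infty Bu\,\frac{ds}{s}\Big).\tag{8}$$

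Both $N_0$ and $h$ are constant for $r\le a$, so bounds at $r=a$ extend to the horizon.

Introduce the coordinate

$$\tau(r)=\int_a^r\frac{B^{3/2}}{N_0^2}\,\frac{ds}{s},\tag{9}$$

which depends only on the density and tends to infinity with $r$. A dot denotes $d/d\tau$. Equation (8) gives $\dot h=\sqrt{A_0}\,Nu$. Using $(\ln\sqrt{A_0})'=Bm/r^2$ together with (5a) and (6), we find

$$\big(\sqrt{A_0}\,Nu\big)'=\sqrt{A_0}\,N\,\frac{w-w_0}{r}.$$

The field equations thus reduce, without approximation, to

$$\ddot h+Wh=A_0^2\,w\,h,\qquad W:=A_0^2w_0\ge0.\tag{10}$$

## 3 Characterization of the admissible halos

### 3.1 Analytical demonstration of the relation between the metric functions

We first prove that every tension-free halo satisfies, at each $r>2M$,

$$\boxed{\,AB\;\le\;(rA)'\;\le\;(1+A)\sqrt{AB}-A\,}\tag{11}$$

The left inequality is (5b) with $u\ge0$. For the right one, consider

$$K=\frac{A+(rA)'}{N}=\frac AN+N+2Nu.$$

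Since $1-A/N^2=2m/r$, Eq. (6) gives

$$K'=\frac{A'}{N}+\frac{2Nw}{r}.\tag{12}$$

By (5a) and (5b), $N\le1$ and $A'>0$. Hence $K-A$ is nondecreasing. The integral $\int^\infty u\,ds/s$ is finite, so $u\to0$ along some sequence of radii tending to infinity. Along that sequence $K-A\to1$. Therefore $K\le1+A$ everywhere, which is the right inequality.

The outer members of (11) differ by $(1-N)(N-A)$, which is of second order wherever the field is weak. The relation that holds to second order is therefore $AB=(rA)'$. By (5a), the relation $AB=1$ holds at a radius only if there is no matter beyond it.

The relation (11) cannot be improved. Take a radius $r_1$ and any values $A_1,N_1,u_1$ with $0<A_1<N_1^2<1$ that satisfy (11), strictly on the right:

$$0\le 2N_1^2u_1<(1-N_1)(N_1-A_1).$$

We construct a tension-free halo with these values at $r_1$.

Set $2M=r_1(1-A_1/N_1^2)$ and choose $a\in(2M,r_1)$. On $[a,r_1]$ let $\rho=0$ and let $u$ grow linearly from $0$ to $u_1$. Then $w\ge0$ by (5c).

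On $[r_1,r_1+\delta]$ let $N$ grow linearly from $N_1$ to 1. Determine $A$ and $Y=Nu$ from the linear system

$$(rA)'=N^2+2NY,\qquad Y'=-\frac\sigma2\Big(1-\frac{A}{N^2}\Big)N',\qquad 0\le\sigma\le1.$$

Using $N$ as the independent variable, we see that as $\delta\to0$, uniformly in $\sigma$,

$$A\to A_1,\qquad Y(r_1+\delta)\to N_1u_1-\frac{\sigma(1-N_1)(N_1-A_1)}{2N_1}.$$

For small $\delta$, the final value of $Y$ is nonnegative at $\sigma=0$ and negative at $\sigma=1$, so it vanishes for some $\sigma$. For this $\sigma$ we have $Y\ge0$, and (6) gives $w=(1-\sigma)mN'/N\ge0$. Also $m'=rN'/(NB)-u>0$, because $N'$ is of order $1/\delta$. Attaching a Schwarzschild exterior at $r_1+\delta$ completes the construction.

### 3.2 Determination of the metric from the density

We now fix the density and find all possible values of $AB$. The relevant quantity is

$$E(r)=\int_{\tau(r)}^\infty\big[\tilde\tau-\tau(r)\big]W\,d\tilde\tau=\int_r^\infty\big[\tau(s)-\tau(r)\big]\,N_0^2\sqrt B\;\frac{mm'}{s^2}\,ds,\tag{13}$$

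which is nonincreasing in $r$. Fix $r_1\ge a$ with $E(r_1)<1$. For the galactic halos of Section 4 one can take $r_1=a$.

On $r\ge r_1$, consider the equation

$$g(\tau)=1-\int_\tau^\infty(\tilde\tau-\tau)\,Wg\,d\tilde\tau.\tag{14}$$

Its right side is a contraction in the supremum norm and preserves the condition $0\le g\le1$. It therefore has a unique bounded solution, and $g\ge1-E>0$. Inserting this lower bound in (14) gives $g\le1-E+E^2$.

The solution obeys $\ddot g+Wg=0$ and $\dot g=\int_\tau^\infty Wg\,d\tilde\tau\ge0$. By (10) it describes the halo with $P_T=0$. Its radial pressure is given by the bounded nonnegative function

$$u_*=\frac{\sqrt B\,\dot g}{N_0^2\,g}.$$

Our main result is that every tension-free closure satisfies, for $r\ge r_1$,

$$\boxed{\,g^2N_0^2\;\le\;AB\;\le\;N_0^2,\qquad 1-E\le g\le1-E+E^2\,}\tag{15}$$

and that at each $r>r_1$ every value in this interval occurs.

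The upper bound follows from (8). For the lower bound, let $\mathcal W=\dot hg-h\dot g$. By (10),

$$\dot{\mathcal W}=A_0^2\,w\,hg\ge0.$$

Suppose that $\mathcal W(\tau_*)>0$ at some point. Then $d(h/g)/d\tau=\mathcal W/g^2\ge\mathcal W(\tau_*)$ for all $\tau\ge\tau_*$, so $h/g\to\infty$. This is impossible, because $h$ and $g$ both tend to 1. Hence $\mathcal W\le0$, which means

$$u\le u_*.\tag{16}$$

Thus $h/g$ decreases to 1, and $h\ge g$. This argument uses only the condition $P_T\ge0$ outside the radius considered.

To see that the whole interval occurs, take

$$u=\min\{k(r-r_1),\,u_*\}\quad(r\ge r_1),\qquad u=0\quad(r<r_1),$$

with $k\ge0$. Where $u=u_*$ we have $w=0$. Elsewhere $u'\ge0$, so $w\ge0$ by (5c). These closures are therefore tension-free.

At a fixed $r>r_1$, the value $h(r)$ depends continuously on $k$. It equals 1 for $k=0$ and equals $g(r)$ for large $k$, which proves the claim. At $r=r_1$ the lower endpoint is approached as $k\to\infty$.

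In particular, $0\le N_0^2-AB\le2E$, and the coefficient 2 is optimal for weak halos.

### 3.3 Determination of the metric from the rotation curve

The rotation curve fixes $A$ through $\sqrt A=\exp(-\int_r^\infty V\,ds/s)$, and now $B$ is the unknown function.

Since $K=2A(1+V)/N$, Eq. (12) gives $K'/K\ge V/[r(1+V)]$ for a tension-free halo. We integrate to infinity, where $K\to2$, and combine the result with the left inequality in (11):

$$(1+V)^2\exp\Big(-2\int_r^\infty\frac{V^2}{1+V}\,\frac{ds}{s}\Big)\;\le\;B\;\le\;1+2V.\tag{17}$$

Equality holds on the left exactly when $P_T=0$ beyond $r$, and on the right exactly when $P_r(r)=0$. It follows that

$$0\le\ln\frac{1+2v_c^2}{B}\le2\int_r^\infty v_c^4\,\frac{ds}{s}.$$

### 3.4 Dominant energy condition

The extremal closures of Section 3.2 can have $P_r>\rho$ near the center. We now find how much freedom survives the dominant energy condition.

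Let $a=6M$ and $\rho=\rho_0F(x)$ for $r>a$, with $x=r/r_0$. We assume that:

- $F$ is continuous and positive on $(0,X)$ for some $X\le\infty$, and vanishes beyond $X$;
- $x^\gamma F$ has a positive limit at $x=0$ for some $0\le\gamma<2$;
- $x^3F$ is bounded.

Define

$$\epsilon=8\pi\rho_0r_0^2,\qquad x_c=\epsilon^{1/(2-\gamma)},\qquad \mathcal M(x)=\int_0^xs^2F\,ds,\qquad C=\int_0^\infty F\mathcal M\,dx<\infty.$$

We let $\epsilon\to0$ at fixed $F$, with

$$\frac{M}{r_0}\int_{x_c}^\infty F\,dx=o(\epsilon).\tag{18}$$

For $\gamma<1$ this says only that the black hole is much lighter than the halo, $M\ll\rho_0r_0^3$.

Let $\Delta$ be the supremum of $1-h(a)^2$ over the tension-free closures that obey the dominant energy condition. It is the relative spread of the central value of $AB$. We prove that

$$\boxed{\,\Delta=\frac{C+o(1)}{2(2-\gamma)}\;\epsilon^2\ln\frac1\epsilon\,}\tag{19}$$

and that the same law holds under the stronger condition $P_r+2P_T\le\rho$.

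*Preliminary estimates.* Choose units with $r_0=1$. Then $m'=\epsilon x^2F/2$ and $m=\epsilon\mathcal M/2+\mathcal O(M)$. The integral in (18) is bounded below by positive multiples of both $1$ and $x_c^{1-\gamma}$. Hence $M=o(\epsilon)$ and $M=o(x_c)$.

Uniformly for $x\ge x_c$, the functions $B$ and $N_0$ are therefore $1+o(1)$, and

$$\int_x^\infty\frac{mm'}{s^2}\,ds=\frac{\epsilon^2}{4}\Big[\int_x^\infty F\mathcal M\,ds+o(1)\Big].\tag{20}$$

From (13), $E(1)=\mathcal O(\epsilon^2)$ and $E(x_c)=\mathcal O(\epsilon^2\ln(1/\epsilon))$. Section 3.2 thus applies with $r_1=x_c$ and $g=1+o(1)$. It follows that $u_*$ is also given by the right side of (20).

*Upper bound.* For $x<x_c$ we use $u\le m'$, and for $x>x_c$ we use (16):

$$-\ln h(a)\le\int_a^{x_c}Bm'\,\frac{dx}{x}+\int_{x_c}^1Bu_*\,\frac{dx}{x}-\ln g\big|_{x=1}.$$

The first term is $\mathcal O(\epsilon x_c^{2-\gamma})=\mathcal O(\epsilon^2)$, and the last is also $\mathcal O(\epsilon^2)$. The middle term is $\tfrac14\epsilon^2[C+o(1)]\ln(1/x_c)$.

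*Lower bound.* Fix $x_2<X$ and put $x_1=Lx_c$, where $L\ge1$ is a constant chosen below. On $[x_1,x_2]$ take

$$u=\min\Big\{\epsilon^2\Big(\frac{x}{x_1}-1\Big),\;U(x)\Big\},\qquad U(x)=\int_x^{x_2}\frac{mm'}{s^2}\,ds,$$

and set $u=0$ elsewhere. Where $u=U$,

$$w=-\frac{mm'}{x}+B(m'+u)\Big(\frac mx+u\Big)\ge0.$$

Elsewhere $u'\ge0$, so the closure is tension-free.

For small $\epsilon$ we have $U\le C\epsilon^2$. Hence $u=U$ on $[(1+C)x_1,x_2]$, and $xu'\le(1+C)\epsilon^2$ everywhere. Also $V\le\frac14+o(1)\le\frac12$ for $x\ge a$. On $[x_1,x_2]$, Eq. (5c) then gives

$$u+w\le(1+2C)\epsilon^2+\tfrac12(m'+C\epsilon^2).$$

On this interval $m'\ge c\,L^{2-\gamma}\epsilon^2$, where $c>0$ depends only on $F$ and $x_2$. For large $L$ we obtain $u+w\le m'$. Outside the interval, $u+w=m'V\le m'$.

Thus $P_r+2P_T\le\rho$ everywhere, which implies the dominant energy condition. For this closure,

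$$-\ln h(a)\ge\int_{(1+C)x_1}^{x_2}U\,\frac{dx}{x}=\frac{\epsilon^2}{4}\Big[\int_0^{x_2}F\mathcal M\,ds+o(1)\Big]\ln\frac1{x_c}.$$

We let $\epsilon\to0$ and then $x_2\to X$. The two bounds agree, and $\ln(1/x_c)=\ln(1/\epsilon)/(2-\gamma)$ gives (19).

### 3.5 Halos with tension

The standard energy conditions cannot replace the sign conditions. In the setting of Section 3.4, take $u=\pm\eta\,\epsilon\,\chi(x)$, where $\chi\ge0$ is a smooth bump supported in $(0,X)$. For a small fixed $\eta$ and all small $\epsilon$, Eq. (5c) gives $|P_r|,|P_T|\le\rho/3$. The null, weak, strong and dominant conditions all hold. Nevertheless, by (8), $\ln h(a)$ is of first order in $\epsilon$.

The effect of tension can be bounded. Let $u^-$ and $w^-$ be the negative parts of $u$ and $w$. Suppose that $E$ and

$$\mathcal T_r(r)=\int_r^\infty Bu^-\frac{ds}{s},\qquad \mathcal T_T(r)=\int_{\tau(r)}^\infty\big[\tilde\tau-\tau(r)\big]A_0^2\,w^-\,d\tilde\tau$$

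are finite. By (8), $h\le H:=e^{\mathcal T_r(r)}$ on $[r,\infty)$. By (10), the function $h+H(E+\mathcal T_T)$ is convex in $\tau$ there. It tends to 1, so it is at least 1. Every such closure therefore obeys

$$1-e^{\mathcal T_r}(E+\mathcal T_T)\le h\le e^{\mathcal T_r}.\tag{21}$$

The closure of Ref. [15] is $u=-2q^2$, so $\ln h=\mathcal T_r$. Integration by parts gives $\int_a^\infty q^2\,ds/s=\int_a^\infty qm'\,ds/s$. Then (3) yields

$$0\le\ln h\le\Phi^2\sup_{r\ge a}B$$

on the whole exterior. That model thus agrees with the Einstein cluster up to second order.

If the stress tensor vanishes beyond a radius $R$, the single condition $P_T\ge0$ suffices. Suppose that $D=\tau(R)\int_0^\infty W\,d\tau<1$. Since $\dot h=0$ at $r=a$, Eq. (10) gives $\dot h\ge-(\max h)\int_0^\infty W\,d\tau$. Integrating inward from $h(R)=1$ gives $\max h\le1+D\max h$. The lower bound in (15) did not use the sign of $P_r$, and $E\le D$. Hence

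$$1-D\le h\le(1-D)^{-1}.\tag{22}$$

### 3.6 Time-dependent halos

We finally drop staticity. Consider a $C^2$ metric of the form (1) that depends also on $t\in[0,T]$. Outside a fixed radius $r$, assume that:

- $m,\rho,P_r,P_T\ge0$;
- the radial energy flux satisfies $|j|\le\beta\rho$;
- the matter has mass at most $M_h$ and lies within a radius $R$, beyond which $N=1$.

Matter may cross the radius $r$, so accretion is allowed.

Equations (2), (5a) and (5b) hold at each instant. We compute $N_0$ and $E$ from the instantaneous density. With $T^t{}_r=Bj/N$ and $\sqrt{-g}=Nr^2\sin\theta$, the equation $\nabla_\mu T^\mu{}_r=0$ adds one term to (6):

$$\partial_t\big(4\pi r^2Bj\big)+(Nu)'+\frac mr\,N'=\frac{Nw}{r}\ge0.\tag{23}$$

Let $B_*$ and $\kappa$ be the suprema of $B$ and of $(Bm/s)\ln(s/r)$ over $r\le s\le R$ and $0\le t\le T$. We assume $\kappa<1$ and define

$$Z(t)=\int_r^RNu\,\frac{ds}{s},\qquad I(t)=\int_r^R4\pi s^2Bj\,\ln\frac sr\,ds.$$

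Multiplying (23) by $\ln(s/r)$ and integrating by parts gives

$$Z\le\frac{dI}{dt}+\int_r^R\frac ms\,N'\ln\frac sr\,ds\le\frac{dI}{dt}+\sqrt{B_*}\,E+\kappa Z.$$

In the second step we used $N'\le B(m'+Nu)/s$ and $\ln(s/r)\le N_0(s)^2[\tau(s)-\tau(r)]$. The latter holds because $N_0$ is nondecreasing and $B\ge1$.

The monotonicity of $N_0$ also gives

$$0\le N_0-N=N_0(r)\int_r^RhBu\,\frac{ds}{s}\le B_*Z.$$

Finally, $|I|\le\beta B_*M_h\ln(R/r)$. Averaging over $[0,T]$, we obtain

$$0\le\big\langle N_0-\sqrt{AB}\,\big\rangle\le\frac{B_*^2}{1-\kappa}\Big[\langle E\rangle+\frac{2\beta M_h}{T}\ln\frac Rr\Big].\tag{24}$$

The static estimate thus holds in time average, up to a constant factor and a term of order $1/T$.

## 4 Results

We use the three profiles and the central parameter values of Ref. [15], with $M=4\times10^6M_\odot$ and $a=6M$. The multistate scalar field profile (M-SFDM) has $\Phi=\infty$ unless it is truncated. We cut it at its node $X=15\pi$, about 205 kpc.

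To bound $E(a)$, put $z=2M/s\le1/3$. Equation (3) gives $B^{-1}\ge(1-z)(1-3\Phi)$. By convexity, $(1-z)^{-3/2}\le1+3z$ and $(1-z)^{-1/2}\le1+z$. Also $(1+z)m\le m_h+2M$. For $\Phi\le10^{-5}$, Eqs. (9) and (13) then give

$$E(a)\le1.001\int_a^\infty\Big(1+\ln\frac sa\Big)(m_h+2M)\,\frac{m'}{s^2}\,ds.$$

Define

$$\Lambda=1+\ln\frac{r_0}{a},\qquad J=\int_0^\infty xF\,dx,\qquad J_1=\int_1^\infty xF\ln x\,dx.$$

All three profiles have $F\le1$ and $\Lambda<23.7$. Using (3) and $\Phi\le\epsilon J/2$, we find

$$E(a)\le1.001\Big\{\frac{\epsilon^2}{8}J(\Lambda J+2J_1)+\frac{\epsilon M}{r_0}\big[\Lambda(1+J)+J_1\big]\Big\}.\tag{25}$$

The required integrals are as follows.

- Burkert: $J=\pi/4$ and $J_1\le\int_1^\infty x^{-2}\ln x\,dx=1$.
- M-SFDM: $J=\frac12[\gamma_{\rm E}+\ln2X-\mathrm{Ci}(2X)]\simeq2.562$, with $\gamma_{\rm E}$ Euler's constant, and $J_1\le\frac12\ln^2X<7.5$.
- Einasto, with $\alpha=0.91$: $J=\Gamma(2/\alpha)/\alpha\simeq1.209$. The inequality $\ln x\le x/e$ gives $J_1\le\Gamma(3/\alpha)/(e\alpha)<1.1$.

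The difference $-\ln N_0(a)-\Phi=2\int_a^\infty Bmm'\,ds/s^2$ is of second order. The central value of $1-AB$ therefore equals $\epsilon J$ to the digits shown in Table 1.

**Table 1.** Central value of $1-AB$ and the bound on $N_0^2-AB$ from (15) and (25). The bound holds at every radius and for every tension-free closure.

| Profile | $F(x)$ | $r_0$ (kpc) | $\epsilon$ | Central $1-AB$ | Bound on $N_0^2-AB$ |
|---|---|---|---|---|---|
| Burkert | $[(1+x)(1+x^2)]^{-1}$ | 7.8 | $8.78\times10^{-7}$ | $6.90\times10^{-7}$ | $3.2\times10^{-12}$ |
| M-SFDM | $x^{-2}\sin^2x$ | 4.35 | $8.83\times10^{-7}$ | $2.26\times10^{-6}$ | $3.8\times10^{-11}$ |
| Einasto | $\exp(-x^\alpha)$ | 3.86 | $1.54\times10^{-6}$ | $1.86\times10^{-6}$ | $2.3\times10^{-11}$ |

The last column measures the freedom in the pressures at fixed density. It does not include the much larger observational uncertainty of the density itself.

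The model of Ref. [15] lies within $4\times10^{-12}$ of $N_0^2$, by Section 3.5. Its $\mathcal O(10^{-6})$ remainder is therefore a definite redshift, shared by all tension-free halos with the same density. Imposing $AB=1$ removes this redshift, which is the entire effect of the halo on the region $r<a$.

For an evolving halo, take $r=a$, $m/s\le a/(6s)+10^{-5}$ and $\ln(R/a)\le27$. Then $B_*<1.51$ and $\kappa<0.1$, so the prefactor in (24) is below 2.6. With $M_h=10^{12}M_\odot$, $\beta=10^{-3}$ and $T=10^{10}$ yr, the second term in brackets is below $10^{-12}$.

### 4.1 Observational consequences

#### 4.1.1 Shadow and light ring of Sagittarius A*

For $r\le a$ we have $A=N(a)^2(1-2M/r)$, while $r^2/A\ge54M^2$ for $r\ge a$. Since $N(a)^2>1/2$, the global minimum of $r^2/A$ is at $r=3M$. The angular radius of the shadow seen from $r_o$ [24] and the light-ring frequency are

$$\sin\alpha_s=\frac{3\sqrt3\,M\sqrt{A(r_o)}}{r_o\,N(a)},\qquad \Omega_{\rm LR}=\frac{N(a)}{3\sqrt3\,M}.$$

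The function $h$ is nondecreasing. Hence (15) bounds the ratios of these quantities to their Einstein-cluster values:

$$1\le\frac{\sin\alpha_s}{\sin\alpha_{s,0}}\le\frac1{1-E(a)},\qquad 1-E(a)\le\frac{\Omega_{\rm LR}}{\Omega_{{\rm LR},0}}\le1.$$

Here $E(a)<2\times10^{-11}$. No tension-free closure changes the central redshift $1-N(a)$ by more than two parts in $10^5$. A change of order unity, such as the factor $1+\lambda$ of Ref. [12], requires tension whatever pressure law produces it.

#### 4.1.2 Rotation curves and lensing

Suppose that $v_c\le250$ km/s between $r$ and $100r$, with vacuum beyond. Then (17) gives

$$0\le\ln\frac{1+2v_c^2}{B}\le2\,(8.34\times10^{-4})^4\Big(\ln100+\frac12\Big)<5\times10^{-12}.$$

Rotation curves probe $A$, while lensing also probes $B$. The first-order discrepancy between the two that is discussed in [13,14] therefore cannot occur in an isolated, static, spherical halo without tension.

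## 5 Conclusions

We have determined the metric of a spherical black hole in a dark matter halo without choosing an equation of state. If both pressures are nonnegative, the metric functions satisfy the optimal relation (11), and their product fills exactly the interval (15). Under the dominant energy condition, the central spread follows the sharp law (19).

For the Milky Way profiles, the estimate $AB=1+\mathcal O(10^{-6})$, obtained in [15] for one closure on a finite interval, is replaced by

$$0\le\exp\Big(-2\int_r^\infty\frac{m'\,ds}{s-2m}\Big)-A(r)B(r)<4\times10^{-11}.$$

This holds for all tension-free closures and at all radii outside the horizon. The Einstein cluster thus gives the metric to this accuracy even when the dark matter does not move on circular orbits.

The analysis assumes spherical symmetry and does not address stability. Scalar fields can have tension and are in general covered only through (21). We have not shown that the extremal closures arise from a particular microscopic model. Restricting to any tension-free model can only narrow the ranges found here.
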